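\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\kk}{\overline{k}}
\newcommand{\FT}{\mathfrak{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

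\title[$R$-equivalence on del Pezzo surfaces of degree $1$]
{$R$-equivalence on del Pezzo surfaces of degree $1$ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a del Pezzo surface of degree $1$ over any finite field of characteristic $p\geqslant 7$. We prove that all rational points of $X$ are $R$-equivalent, and that the same holds for every smooth projective geometrically rational surface over such a field. We also show that on a non-isotrivial elliptic surface over $\Pro^1_{\F_q}$ with a section, in characteristic $p\geqslant 5$, each rational point of order prime to $p$ in a smooth fibre is joined to the zero section by a rational curve defined over $\F_q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically rational surface over a finite field $k=\F_q$ of characteristic $p$. The action of Frobenius on $\Pic(\overline X)$ determines the number of points of $X$, and $|X(k)|\equiv 1\pmod q$. A minimal model of $X$ is a conic bundle over $\Pro^1$ or a del Pezzo surface with Picard number $\rho=1$ (see \cite{Isk79}). The possible Frobenius actions for minimal del Pezzo surfaces of degree $2$ were studied by Trepalin \cite{Tr17}; see also \cite{BFL19}. Their classification was completed in \cite{LT20} for degree at least $2$ and in \cite{Kar26} for degree $1$. So we know how many rational points these surfaces have, and we may ask how the points are related to each other.

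Two points of $X(k)$ are \textit{directly $R$-equivalent} if they lie in the image of $\Pro^1(k)$ under a $k$-morphism $\Pro^1\to X$. The equivalence relation generated in this way is Manin's \textit{$R$-equivalence} \cite{Man74}. We denote it by $\sim$, and call $X$ \textit{$R$-trivial} if there is exactly one class. A blowup does not change the set of classes. Hence a rational map of smooth projective surfaces induces a map of these sets, and $R$-triviality is a birational invariant.

Swinnerton-Dyer \cite{SD81} proved that smooth cubic surfaces over finite fields are $R$-trivial. Koll\'ar and Szab\'o \cite{KS03} proved this for any smooth projective separably rationally connected variety, provided that $q$ is large in terms of its dimension and degree. It is an open problem to remove the condition on $q$ (see \cite{KS03}, \cite{CT11}). Boughattas \cite{Bo24} did so for conic bundles in odd characteristic whose non-split fibres lie over rational points and one more point, of degree $2$ or of odd degree. The main difficulty lies with del Pezzo surfaces of degree $1$ with $\rho=1$. They have no chord construction, and the first unirational examples were found only recently \cite{CLOP26}.

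We treat these surfaces, and thereby solve the problem in dimension $2$ for $p\geqslant7$.

\begin{theorem}\label{main}
Let $k$ be a finite field of characteristic at least $7$. Then every del Pezzo surface of degree $1$ over $k$ is $R$-trivial. More generally, every smooth projective geometrically rational surface over $k$ is $R$-trivial.
\end{theorem}

For a smooth projective family of separably rationally connected varieties over a henselian discrete valuation ring with perfect residue field, specialisation is bijective on $R$-equivalence classes \cite[Theorem 2]{Ko04}. This gives the following.

\begin{corollary}
A smooth projective geometrically rational surface with good reduction over a non-archimedean local field of residue characteristic at least $7$ is $R$-trivial.
\end{corollary}

Our main tool applies to elliptic surfaces of any Kodaira dimension.

\begin{theorem}\label{elliptic}
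Let $p\geqslant5$, and let $X\to\Pro^1$ be an elliptic surface over $k$ with a section and with non-constant $j$-invariant. Let $E$ be a smooth fibre over a $k$-point, with origin $O$, and let $x\in E(k)$ have order prime to $p$. Then there is a $k$-morphism $\Pro^1\to X$ taking $0$ to $x$ and $\infty$ to $O$.
\end{theorem}

In particular, such a surface is $R$-trivial if all its fibres over $k$-points are smooth of order prime to $p$. Bogomolov and Tschinkel \cite{BT05} found rational curves through given points of Kummer surfaces over $\kk$. In Theorem \ref{elliptic} the ground field is not extended.

\begin{remark}
We do not prove Theorem \ref{main} for $p\leqslant 5$. Theorem \ref{elliptic} says nothing about points of order $p$, and the argument which replaces it (Lemma \ref{counting}) needs the order to be prime to $30$. We make no claim about unirationality in degree $1$.
\end{remark}

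The paper is organised as follows. Sections 2 and 4 contain the auxiliary cases of conic bundles and of del Pezzo surfaces of degree at least $2$, which are also used in degree $1$.

In Section 3 we prove Theorem \ref{elliptic} by taking traces of Heegner points in an Artin--Schreier tower of rational function fields. Forced zeros of $L$-functions in such towers were studied by Pries and Ulmer \cite{PU16}. The use of monodromy to find a twist to which a Gross--Zagier formula applies goes back to Ulmer \cite{Ul05}. We need in addition to control the value of the point in a given fibre.

In Section 5 we treat degree $1$. We blow up a rational point to get a Halphen surface, and compare the sizes of the $R$-equivalence classes on two Halphen surfaces with the same Jacobian.

\section{The conic bundle case}

In this section $q$ is odd. As in \cite{Bo24}, we look for a rational base change which kills the residues of the generic fibre. The order of an element of $\kk^\times$ means its multiplicative order.

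\begin{lemma}\label{cover}
Let $\Sigma\subset\kk\setminus\{1\}$ be a finite Galois-stable set. There is a non-constant $f\in k[z]$ with $f(0)=1$ such that, whenever $f(z)\in\Sigma$, the ramification index of $f$ at $z$ or the degree $[k(z):k(f(z))]$ is even.
\end{lemma}

\begin{proof}
Choose $\F_Q\supset k\cup\Sigma$, and let $\Omega$ be the union of the extensions of $\F_Q$ of odd degree. Put
$$
\Sigma'=\{1+y\mid y\in\Omega^\times,\ y^{Q-1}\in\Sigma\}.
$$
Each such $y$ is an eigenvector of $x\mapsto x^Q$ with eigenvalue different from $1$. Hence $0\notin\Sigma'$, and the ratio of two distinct elements of $\Sigma'$ never lies in $\F_Q$. Choose $\F_{Q'}\subset\Omega$ containing $\F_Q$ and $\Sigma'$, and write $Q'-1=2^\nu d$ with $d$ odd. The roots of unity of $2$-power order in $\Omega$ form the group $\mu_{2^\nu}\subset\F_Q$. So the elements $x^{2^\nu}$, $x\in\Sigma'$, are distinct.

Put $\varepsilon(x)=-1$ if $x$ has odd order, and $\varepsilon(x)=1$ otherwise. By Dirichlet's theorem for $k[T]$ there is a monic irreducible polynomial $u$ of even degree such that $u(0)$ is a non-square and $u(x^{2^\nu})=\varepsilon(x)$ for all $x\in\Sigma'$. The roots of $u$ have even order. Substituting $x\mapsto x^{Q'}$ into $u$, we therefore get an additive polynomial $\phi$ which is injective on $\Omega$. Put
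$$
f(z)=\bigl(\phi(z^{2^\nu})^d-1\bigr)^{Q-1}.
$$

The zeros of $f$ have even multiplicity, so it suffices to show that $f(\Omega)$ does not meet $\Sigma\setminus\{0\}$. Otherwise there is $z\in\Omega$ such that $w=\phi(z^{2^\nu})$ satisfies $x=w^d\in\Sigma'$. Then $w^{Q'}=x^{2^\nu}w$, so $\phi(w)=\varepsilon(x)w$, and $z^{2^\nu}=\varepsilon(x)w$ by injectivity. The left side has odd order and the right side has even order, a contradiction.
\end{proof}

\begin{proposition}\label{conic}
A conic bundle $X\to\Pro^1$ over $k$ is $R$-trivial.
\end{proposition}

\begin{proof}
All $k$-points of one fibre are equivalent. Take two points of $\Pro^1(k)$ and pull back the Brauer class of the generic fibre along a double cover branched at them. The new class has no residues at their preimages, which we place at $1$ and $\infty$. Apply Lemma \ref{cover} to the set of points with non-zero residue. The pullback along $f$ is unramified on $\Pro^1_k$, hence trivial. This gives a morphism $\Pro^1\to X$ taking $0$ and $\infty$ to the two given fibres.
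\end{proof}

\section{Rational curves on elliptic surfaces}

In this section $p\geqslant5$, so Tate modules of elliptic curves are tamely ramified. We use the following consequence of the Gross--Zagier--Zhang formula over function fields.

\begin{theorem}[see {\cite[Section 1.2]{Qiu22}}]\label{GZ}
Let $K/F$ be a quadratic extension of global function fields. Let $\chi$ be a character of odd order of the Galois group of $K$ which is inverted by $\operatorname{Gal}(K/F)$. Let $\cE$ be an elliptic curve over $F$ with multiplicative reduction at a place which is inert in $K$ and at which $\chi$ is unramified. If $L(\cE/K,\chi,s)$ has a simple zero at $s=1$, then $\chi$ occurs in $\cE(K^{\mathrm{ab}})\otimes\mathbb{C}$.
\end{theorem}

Indeed, the local root numbers determine an incoherent quaternion algebra which is ramified at the given place. The curve $\cE$ is parametrised by the corresponding modular curve, and the local periods are non-zero by the theorem of Tunnell and Saito. The formula then gives a Heegner point of non-zero height.

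We work in the following setting. Let $\cE$ be an elliptic curve over $k(z)$ with non-constant $j$-invariant, semistable at $\infty$. Let $Z$ be the set of points of bad reduction in $\kk^\times$, and assume $|Z|\geqslant2$. Choose a power $Q\geqslant9$ of $q$ with $Q\equiv1\pmod4$ and $Z\subset\F_Q$, and make the base change
$$
z=\tau^{Q-1}.
$$
The set $\Sigma$ of bad points on the affine $\tau$-line consists of the non-zero vectors of the $\F_Q$-lines $\{\tau^Q=\sigma\tau\}$, $\sigma\in Z$, and possibly of $0$. These lines are eigenspaces of one operator, so they are linearly independent.

Call a Frobenius orbit in $\Sigma\setminus\{0\}$ \textit{inert} if it is stable under $\tau\mapsto-\tau$. This means that $\tau^2$ is a non-square in its residue field. For a Galois-stable subset $Z'\subset Z$ let $\varepsilon(Z')$ be the quadratic character of $\prod_{\sigma\in Z'}(-\sigma)\in k^\times$. The product of the roots of $t^{(Q-1)/2}=\sigma$ is $-\sigma$. Hence the number of inert orbits over $Z'$ is odd if and only if $\varepsilon(Z')=-1$.

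Fix a prime $\ell\ne p$. Let $\cO$ be the ring of integers of $\Q_\ell(\mu_p)$, let $\F$ be its residue field, and let $\psi\colon\F_p\to\cO^\times$ be a non-trivial character. For $c\neq0$ consider the cover
$$
y^p-y=c\tau,
$$
and let $\cK_c$ be the trace zero part of the direct image of $\Z_\ell$. The group $\F_p^\times$ acts by scaling $y$ and $\tau$. For a tame $\F_p^\times$-equivariant perverse $\Z_\ell$-sheaf $\cP$ on the $\tau$-line, the groups
$$
H^0(\A^1_{\kk},\cP\otimes\cK_c)^{\F_p^\times}
$$
form a lisse sheaf $\FT(\cP)$ on the line $c\ne0$. We view it as a representation of $\Pi=\pi_1(\mathbb{G}_{m,k})$, and write $\overline\Pi$ for the geometric fundamental group.

Since $\F_p^\times$ permutes the non-trivial characters of $\F_p$ simply transitively, $\FT(\cP)\otimes\cO$ is the Fourier transform of $\cP$ with kernel $\cL_\psi(c\tau)$, restricted to $c\neq0$. We denote the latter by $\FT$ too, also for non-equivariant sheaves, and extend scalars to $\cO$ when needed. We use the following facts (see \cite{Lau87}, \cite{Kat88}, \cite[Chapter 7]{Kat90}).

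\begin{enumerate}
\item[(F1)] The Fourier transform is an exact equivalence of categories of perverse sheaves. In particular, each $\overline\Pi$-submodule of $\FT(\cP)$ comes from a perverse subsheaf of $\cP$ over $\kk$. The functor $\FT$ kills constant sheaves and takes the skyscraper $\delta_s$ to $\cL_\psi(cs)$.

\item[(F2)] Wild inertia at $c=\infty$ acts through its quotient $A=\Hom(\kk,\F_p)$. One has $\FT(\cP)=\bigoplus_{s\in\kk}\FT(\cP)_s$, where $\lambda\in A$ acts on $\FT(\cP)_s$ by $\psi(\lambda(s))$. This summand has the same rank as the vanishing cycles of $\cP$ at $s$. A Frobenius element $g_0$ of the decomposition group at $\infty$ permutes the summands as it permutes the points $s$.

\item[(F3)] If $\cP\otimes\Q_\ell$ is an irreducible middle extension of rank $2$ with unipotent monodromy at $\infty$, then inertia at $c=0$ acts on $\FT(\cP)\otimes\Q_\ell$ unipotently, with invariants of codimension $2$.
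\end{enumerate}

Let $T$ be the $\ell$-adic Tate module of $\cE$, let $V=T/\ell$, and let $\iota\colon U=\A^1\setminus\Sigma\to\A^1$ be the inclusion. For $s\in\Sigma$ with inertia group $I_s$, the torsion subgroup $\Phi_s$ of $H^1(I_s,T)$ is the $\ell$-part of the group of components at $s$. Define a perverse sheaf $\cT$ by
$$
\iota_*T[1]\subset\cT\subset R\iota_*T[1],\qquad \cT/\iota_*T[1]=\bigoplus_{s\in\Sigma}\delta_s\otimes\Phi_s.
$$
The vanishing cycles of $R\iota_*T[1]$ at $s$ are identified with $T$. Those of $\cT$ are $T$ at an additive point, and the \textit{toric line} $T^{I_s}$ at a multiplicative point. Put $\Lambda=\FT(\cT)$. This is a lattice in $H=\Lambda\otimes\Q_\ell$.

Cup product on the projective $y$-line and the Weil pairing give a non-degenerate $\Pi$-invariant symmetric form on $H$. It pairs $H_s$ with $H_{-s}$. Compare a maximal isotropic subspace spanned by some of the $H_s$ with its image under $g_0$. This shows that $g_0$ has determinant $-1$ on the sum of the $H_s$ over an inert multiplicative orbit, and determinant $1$ on the sum over an inert additive orbit or over a pair of distinct opposite orbits.

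\begin{lemma}\label{open}
The image of $\overline\Pi$ is an open subgroup of $\SO(H)$.
\end{lemma}

\begin{proof}
Since the $j$-invariant is non-constant, $T\otimes\overline\Q_\ell$ is geometrically irreducible, and hence so is $H\otimes\overline\Q_\ell$. By (F3) its determinant is a quadratic character unramified on $\A^1_{\kk}$, so it is geometrically trivial. Let $N$ be the Zariski closure of the normal subgroup of $\overline\Pi$ generated by inertia at $0$. It is connected and semisimple, and is generated by the conjugates of a unipotent element $u$ with $\operatorname{rk}(u-1)=2$.

We claim that $N$ is irreducible. The sheaf $\End(H)^N$ is geometrically semisimple and lisse on $\A^1$. Let $\cG$ be an irreducible constituent. By (F2) there is $a\in\kk$ such that the Swan conductor of $\cG\otimes\cL_\psi(-ac)$ is less than its rank. This sheaf has positive Euler characteristic, so $\cG\cong\cL_\psi(ac)$. Then $H\cong H\otimes\cL_\psi(ac)$ and $\Sigma+a=\Sigma$. Since $\Sigma$ is stable under $\F_Q^\times$, it contains $s+\F_Qa$ for each $s\in\Sigma$. An affine line contained in a union of independent lines is one of them, so $a\in\F_Qs$ for each non-zero $s\in\Sigma$. As $|Z|\geqslant2$, we get $a=0$. Thus $\End(H)^N$ consists of scalars.

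Write $H=\bigotimes H^{(i)}$ according to the simple factors of $N$. A unipotent element which is non-trivial on $H^{(i)}$ has fixed space of codimension at least $\dim H/\dim H^{(i)}$. Since $\dim H>10$, there is only one factor. By \cite[Theorem 7.1]{GS03}, an irreducible simple algebraic group in characteristic $0$ and dimension greater than $10$, which contains a non-trivial element with fixed space of codimension at most $2$, is the special linear, symplectic or special orthogonal group of the space. Hence $N=\SO(H)$. The Lie algebra of the compact image of $\overline\Pi$ is a non-zero ideal of $\mathfrak{so}(H)$, so the image is open.
\end{proof}

For a finite extension $k'/k$ and $c\in k'^\times$, let $M_c\subset\cE(k'(y))$ be the group of points whose trace to $k'(\tau)$ is zero.

\begin{lemma}\label{sections}
Assume that there is an inert multiplicative orbit. Let $g\in\Pi$ have odd degree over $k$, and let $1$ be a simple eigenvalue of $g$ on $H$. Then there are Frobenius elements $g'$ of points $c\in k'^\times$, with $[k':k]$ odd, arbitrarily close to $g$, such that $\Lambda^{g'}$ is a line close to $\Lambda^g$ and consists of Kummer classes of elements of $M_c\otimes\Z_\ell$.
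\end{lemma}

\begin{proof}
Frobenius elements are dense by Chebotarev's theorem. The eigenvalues of an orthogonal transformation are stable under inversion, so a simple eigenvalue $1$ persists near $g$. Hence the $L$-function of $\cE$ over $k'(\tau)$, twisted by the character of $\cL_\psi(c\tau)$, has a simple central zero. Theorem \ref{GZ} applies to $k'(\tau)/k'(\tau^2)$, since inert places stay inert in a constant extension of odd degree. So $M_c$ has rank at least $p-1$. The Kummer map
$$
M_c\otimes\Z_\ell\longrightarrow H^1(U_{k'},T\otimes\cK_c)=H^1(U_{\kk},T\otimes\cK_c)^{g'}
$$
is injective with torsion-free cokernel. Its image lies in $H^0(\A^1_{\kk},\cT\otimes\cK_c)^{g'}$, which has rank $p-1$. So it is equal to this group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
\textit{Step 1: a base change.} Choose a coordinate $t$ on the base so that $E$ lies over $\infty$. Let $s_1,\dots,s_n\in\kk$ represent all closed poles of $j$, with repetitions allowed so that $n$ is odd. Choose distinct monic irreducible $r_i\in k[z]$ such that $r_i(0)$ is a non-square and $\deg r_i>1$ is divisible by $[k(s_i):k]$. Put $r=\prod r_i$ and $d=z(z-1)r'$. Choose a monic polynomial $h$ of large degree such that $h\equiv1\pmod d$ and $(h/d)^p$ takes the value $s_i$ at a root of $r_i$. Let $\cE$ be the pullback of the generic fibre of $X$ along
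$$
t=f(z)=r^2+(h/d)^p.
$$

The points $0$, $1$, $\infty$ are poles of $f$, so the fibres over them are $E$. The ramification points of $f$ over $\A^1$ are the roots of $r$, and they have index $2$. For each $s\in\kk$ the numerator of $f-s$ is monic with constant term $1$. The roots of $r$ are multiplicative points of $\cE$. It follows that $\varepsilon=-1$ on the set of all multiplicative points, and also on the set of roots of each $r_i$. So the number of inert multiplicative orbits is odd, and there is one over each $s_i$. In particular, $\dim H$ is even and $\det g_0=-1$.

For the primes $\ell\ne p$ dividing $|E(k)|$, the geometric monodromy of $V$ is the same over the $t$-line and over the $\tau$-line. Indeed, a non-trivial common subcover of $f$ and of the $\ell$-torsion field has bounded degree and has a ramification point over $\A^1$. All preimages of this point would be roots of $r$, which is impossible for large $\deg h$. The cover $z=\tau^{Q-1}$ is totally ramified at a good point, so it does not change the monodromy either.

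Consider the fields $L_m=k(w)$, where $w^{q^m}-w=\tau-1$. They form a directed system, compatibly with the places $w=0$ and $w=\infty$. Hence the values at $0$ of the points of $\bigcup\cE(L_m)$ which vanish at $\infty$ form a subgroup of $E(k)$. We must show that this subgroup has $p$-power index. So fix $\ell\ne p$ and a non-zero homomorphism $e\colon E(k)\to\F_\ell$. We look for a value on which $e$ is non-zero.

\smallskip
\textit{Step 2: an extension.} By Kummer theory $e$ is a Frobenius-invariant linear form on $E[\ell]$, which is the stalk of $V$ at $\tau=1$. On $E(k')$ this form induces $e\circ\Tr_{k'/k}$. Let $V'\subset V$ be the largest lisse subsheaf over $U_{\kk}$ whose stalk at $1$ lies in $\ker e$. It is defined over $k$. Put $\cP=R\iota_*(V/V')[1]\otimes\F$. Replacing the stalk at $1$ by the kernel of $e$ gives an exact sequence $0\to\delta_1\to\cP_e\to\cP\to0$, and hence
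\begin{equation}\label{ext}
0\longrightarrow\cL_\psi(c)\longrightarrow\FT(\cP_e)\longrightarrow\FT(\cP)\longrightarrow0.
\end{equation}

We claim that \eqref{ext} does not split over any non-zero $\overline\Pi$-submodule $\FT(\cW)$, where $\cW\subset\cP$. Let $\cW_e\subset\cP_e$ be the preimage of $\cW$, and let $\iota'$ be the inclusion of $\A^1\setminus\{1\}$. The Fourier transform of $\iota'_!\F[1]$ is the derived direct image of $\cL_\psi(c)[1]$ from $\mathbb{G}_m$. So a splitting gives a map $\cW_e\to\iota'_!\F[1]$ which is the identity on $\delta_1$. The induced map $\cW\to\F[1]$ has stalk $e$ at $1$. It is injective, by the choice of $V'$ and because $\cP$ has no punctual subobjects. Thus $\FT(\cW)=0$, as claimed.

Since $1\notin Z$, there is $a\in A$ with $a(\Sigma)=0$ and $a(1)=1$. It acts trivially on $\Lambda$ and $\FT(\cP)$, and by $\psi(1)$ on $\cL_\psi(c)$. Let $\Pi'\subset\overline\Pi$ be the kernel of the action on these three modules. Each element of $\Pi'$ defines, through \eqref{ext}, a linear map $\FT(\cP)\to\cL_\psi(c)$. Over the common kernel of these maps, \eqref{ext} is an extension of $\overline\Pi/\Pi'$-modules, and it is split by the eigenspaces of the central element $a$. So the common kernel is zero.

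\smallskip
\textit{Step 3: a fixed vector.} There is a pole of $j$ at which $V'$ does not contain the toric line. Otherwise the isogeny with kernel $V'$ would multiply $\deg j$ by $\ell$, whereas an isogeny of degree prime to $p$ preserves $\deg j$. By Step 1 the sheaf $V'$ comes from the $t$-line, so we may take such a pole $s$ in an inert multiplicative orbit.

Let $2\nu$ be the length of the orbit, and let $b$ generate $\Lambda_s$. The image of $\cT$ in $\cP$ has non-zero vanishing cycles at $s$, so $b$ has non-zero image in $\FT(\cP)$. The isometry $g_0^\nu$ exchanges the dual lines $H_s$ and $H_{-s}$, so $g_0^{2\nu}b=b$. Therefore $\sum_{i<2\nu}g_0^ib$ is an anisotropic fixed vector in $\Lambda\otimes\cO$ with non-zero image in $\FT(\cP)$. It follows that $\Lambda^{g_0}$ itself contains a vector $v$ with these two properties.

Multiply $g_0$ by a power of $a$ and by an element of $\Pi'$. By Step 2 we obtain an element $g$ which fixes $v$, acts trivially on $\cL_\psi(c)$, and fixes no lift of the image of $v$ to $\FT(\cP_e)$. On the odd-dimensional space $v^\perp$ it has determinant $-1$. By Lemma \ref{open} we can multiply $g$ by a small general element of $\SO(v^\perp)$. This keeps the above properties and makes the eigenvalue $1$ simple.

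\smallskip
\textit{Step 4: the trace.} Apply Lemma \ref{sections}, and put $m=[k':k]$. Since $g'$ is trivial on $\cL_\psi(c)$, the place $\tau=1$ splits in $k'(y)$. The obstruction to lifting a fixed vector in \eqref{ext} is the value of $e$ on the restriction of the corresponding class to $\tau=1$. Hence there are $\xi\in M_c$ and a place $y_0$ over $\tau=1$ with
$$
e(\Tr_{k'/k}\xi(y_0))\ne0.
$$
The place $\infty$ is totally ramified and $\xi$ has trace zero, so $p\,\xi(\infty)=O$. The formula $y=y_0+\sum_{p^i<q^m}(cw)^{p^i}$ embeds $k'(y)$ into $k'L_m$. The trace of $p\xi$ from $k'L_m$ to $L_m$ is the required point.
\end{proof}

A variant of this argument applies to the singular point of a nodal fibre.

\begin{proposition}\label{node}
Let $S$ be a del Pezzo surface of degree $1$ over $k$, and let $O$ be the base point of $|-K_S|$. Then every $k$-point of a singular anticanonical curve is equivalent to $O$.
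\end{proposition}

\begin{proof}
The curve is irreducible and rational, and it is smooth at $O$. So only a node with conjugate branches needs an argument. Place this curve over $t=\infty$. Choose a non-square $\gamma\in k$, put $d=z(z-1)^4(z-\gamma)$, and choose a monic $h\equiv1\pmod d$ of large degree. Let $\cE$ be the pullback of the generic anticanonical curve along
$$
t=z+(h/d)^p.
$$
This map is \'etale over $\A^1$, with poles $0$, $1$, $\gamma$, $\infty$. As in Step 1, the multiplicative points over $\A^1$ have $\varepsilon=1$, while $\varepsilon(\{1,\gamma\})=-1$. So the number of inert multiplicative orbits is odd.

Take $\ell=2$. For $s\in\F_Q$ the group $\Phi_s$ is cyclic of order at least $4$, and $V$ is unramified at $s$. The points of order $2$ on $S$ form an irreducible curve of genus $4$, so $V$ has no geometric invariants. The number of nodal anticanonical curves is even, so there is a second one, and the geometric monodromy of $V$ contains a transposition. Hence it is $S_3$, and $V$ is absolutely irreducible.

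Enlarging $Q$, choose $\theta\in\F_Q$ such that $\theta^{p-1}$ generates $k^\times$. Then $\Theta=\F_p^\times\theta$ is a single inert orbit. Put
$$
A'=\{\lambda\in A\mid\lambda(\theta)=0\},\qquad B=H^{A'}=H_0\oplus\bigoplus_{s\in\Theta}H_s.
$$
Let $\cT'\subset\cT$ be the kernel of the map to the groups $\Phi_s$ with $s\in\F_Q\setminus\Theta$, and put $\Lambda'=\FT(\cT')$. Near such a point $s$ the sheaf $\cT'/2$ has the subobject $\delta_s$ with quotient $V[1]$, and has no punctual quotient. Near $s\in\Theta$ it has the subobject $V[1]$ with quotient $\delta_s$, and has no punctual subobject. Let $\cG$ be the quotient of $\cT'/2$ by the $\delta_s$ with $s\in\F_Q^\times\setminus\Theta$. We have
$$
0\longrightarrow\cG'\longrightarrow\cG\longrightarrow\bigoplus_{s\in\Theta}\delta_s\longrightarrow0,\qquad\delta_0\subset\cG'.
$$
Put $C=\FT(\cG/\cG')$. The elements of $\overline\Pi$ acting trivially on $\FT(\cG')$ and $C$ define a submodule $\mathfrak U\subset\Hom(C,\FT(\cG'))$.

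We claim that $\mathfrak U\supset\Hom(C,\FT(\delta_0))$. Choose $a\in A$ with $a(\theta)=1$ and $a(\Sigma\setminus\F_Q)=0$. It is trivial on $\FT(\cG')$ and acts on the lines $C_s$ by distinct non-trivial scalars. Hence $\mathfrak U\otimes\F=\bigoplus_{s\in\Theta}\Hom(C_s,W^s)$ for some $\overline\Pi$-submodules $W^s\subset\FT(\cG')$. As in Step 2, the eigenspaces of $a$ split the extension of $C_s$ by $\FT(\cG')/W^s$. So there is $\cW\subset\cG\otimes\F$ such that $\FT(\cW)$ has image $C_s$ in $C$ and meets $\FT(\cG')$ in $W^s$. The sheaf $\cW$ is non-zero near $s$, so it is not punctual. By irreducibility it is generically equal to $\cG\otimes\F$, and hence equal to it near $0$. Thus $\FT(\delta_0)\subset W^s$, which proves the claim.

In the image of $\overline\Pi$, consider the elements acting trivially on $\FT(\cG')$ and on all $\FT(\delta_s)$, $s\in\F_Q$. They form a normal pro-$2$ subgroup. It still maps onto $\mathfrak U$, since the characters $\FT(\delta_s)$ have odd order. The group $A'$ acts on it through a finite $p$-group and fixes $\Hom(C,\FT(\delta_0))$. Hence each element of $\Hom(C,\FT(\delta_0))$ comes from an element $u$ of this subgroup commuting with $A'$.

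The module $(\Lambda'\cap B)/2=\FT(\cG)^{A'}$ is an extension of $C$ by $\FT(\delta_0)=\F_2$. The element $g_0$ permutes the lines $C_s$ cyclically, so $\dim C^{g_0}\leqslant1$. We can therefore choose $u$ so that the fixed space of $g=g_0u$ in this module is $\FT(\delta_0)$.

Since the node is non-split, $g_0$ acts by $-1$ on $\Phi_0$, and hence on $H_0$. So it has determinant $1$ on $B$. It has determinant $1$ on $B^\perp$ too, since an even number of inert multiplicative orbits remain. The element $u$ is trivial on $\FT(\delta_s\otimes\Phi_s)$ for $s\in\Theta\cup\{0\}$, and hence on $(\Lambda\cap B)/4$. So it has determinant $1$ on $B$, and by Lemma \ref{open} also on $B^\perp$.

Now $\dim B=p$ is odd and $\dim B^\perp$ is even. Multiply $g$ by a small general element of $\SO(B)\times\SO(B^\perp)$. Then $1$ becomes a simple eigenvalue, with eigenvector $v\in B$, which we take primitive in $\Lambda'$. Modulo $2\Lambda'$ it is a generator of $\Lambda'_0$. Thus $v/2$ lies in $\Lambda$ and has non-zero image in $\Lambda_0/\Lambda'_0=\Phi_0$.

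Lemma \ref{sections} gives a point $\xi\in M_c$ with non-trivial component at a place over $\tau=0$, where $m=[k':k]$ is odd. The reduction at this place and at $\infty$ is still non-split, so the groups of rational components have order $2$. The component at $\infty$ is killed by $p$, because $\xi$ has trace zero, so it is trivial. As in Step 4, take the trace of $\xi$ to $k(w)$, where now $w^{q^m}-w=\tau$. Since $m$ is odd, we get a morphism $\Pro^1\to S$ taking $0$ to the node and $\infty$ to a smooth point of the same curve.
\end{proof}

\section{The case of degree at least $2$}

From now on $p\geqslant7$. For a finite abelian group $G$ we write $G_{p'}$ for its prime-to-$p$ part.

Let $X$ be a del Pezzo surface of degree $2$ with $\rho(X)=1$. It is a double plane branched over a smooth quartic. In the next two lemmas a \textit{curve} means the preimage of a $k$-line. A curve with a smooth $k$-point is geometrically irreducible, since $\rho(X)=1$. Call $z\in X(k)$ \textit{special} if the pencil of anticanonical curves through $z$ has constant $j$-invariant. A point on a curve with a node is not special.

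\begin{lemma}\label{pencil}
If $z$ is not special, and $y\in X(k)$ lies on a curve through $z$ which is smooth at $y$ and $z$, then $y\sim z$.
\end{lemma}

\begin{proof}
This is clear if the curve $C$ is singular, so let $C$ be smooth. By Theorem \ref{elliptic} it suffices to show that points of $C(k)$ whose difference has $p$-power order are equivalent. Choose an origin on $C$, and write the Geiser involution as $x\mapsto x'=c-x$.

Suppose that $x\ne x'$. Blowing up $x$ and $x'$ gives an elliptic surface with sections $\sigma_n=x+n(x'-x)$, $n\in\Z$. The number of its points is prime to $p$. So some fibre over a $k$-point is singular, or is smooth of order prime to $p$. Using this fibre, we find $N$ prime to $p$ such that $\sigma_n$ and $\sigma_0$ lie in the same class whenever $N$ divides $n$. Choose such an $n$ which is divisible by $|C(k)_{p'}|$ and is congruent to $1/2$ modulo a high power of $p$. We see that $x$ is equivalent to the point with the same prime-to-$p$ part as $x$ and with $p$-part half that of $c$. If $x=x'$, this point is $x$ itself. The claim follows.
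\end{proof}

\begin{lemma}\label{degree2}
The surface $X$ is $R$-trivial.
\end{lemma}

\begin{proof}
Suppose first that some geometrically irreducible curve has a non-split node. Choose a $k$-point $z$ of it outside the ramification curve. By Lemma \ref{pencil}, $z$ is equivalent to each point $y$ which is not the non-split node of an irreducible curve. Such a node $y$ is not special, and the other $q$ curves through $y$ are smooth at $y$. If one of them has a $k$-point $y'$ outside the ramification curve, then $y\sim y'\sim z$. Otherwise each of them has at most four $k$-points. It is then smooth, and all its points are $2$-torsion, so it has exactly four points by the Hasse bound. This gives $|X(k)|=(q+2)+3q\not\equiv1\pmod q$, which is impossible.

Now suppose that there is no such curve. The elliptic surface defined by a point has reduced fibres, so a special point has $j=0$ or $j=1728$. These conditions define a quartic and a sextic in the dual plane. They are proper subsets, since a general tangent line gives a nodal curve. So there are at most $20$ special points.

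By \cite[Table 1 and Theorem 1.1]{Tr17}, the trace of Frobenius on $K_X^\perp$ is at least $-5$, except for one type which does not occur over $\F_7$. Hence $|X(k)|\geqslant22$, and there is a non-special point $z$. If $y\not\sim z$, then by Lemma \ref{pencil} the points $y$ and $z$ are the two nodes of a pair of conjugate $(-1)$-curves. Then $y$ is not special either, and both $y$ and $z$ are equivalent to any third point.
\end{proof}

\begin{proposition}\label{other}
A geometrically rational surface is $R$-trivial if it has a minimal model which is not a del Pezzo surface of degree $1$ with $\rho=1$.
\end{proposition}

\begin{proof}
By Proposition \ref{conic} we may assume that the model is a del Pezzo surface with $\rho=1$. In degree at least $5$ it is $k$-rational \cite{Man74}. In degree $4$ a $k$-point lies on no line, so its blowup is a cubic surface with a $k$-line, and hence a conic bundle. Degree $3$ is \cite{SD81}, and degree $2$ is Lemma \ref{degree2}.
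\end{proof}

\section{The case of degree $1$}

Let $S$ be a del Pezzo surface of degree $1$ with $\rho(S)=1$. Let $O$ be the base point of $|-K_S|$, and let $[O]$ be its class. By Proposition \ref{node} it remains to show that $E(k)\subset[O]$ for each smooth anticanonical curve $E$ over $k$. We take $O$ as the origin of $E$. Fibrewise multiplication by $n$ is a rational self-map of $S$, so $x\sim y$ implies $nx\sim ny$.

Let $P\in E(k)$ have order $m>1$. Let $Y_P$ be the blowup of $S$ at $P$, with exceptional curve $D$. The strict transform of $E$, again denoted by $E$, has normal bundle $\cO_E(O-P)$. So $Y_P$ is a \textit{Halphen surface}: the pencil $|mE|$ defines a relatively minimal genus one fibration whose only multiple fibre is $mE$. Conversely, if a relatively minimal genus one fibration on a rational surface has a multiple fibre $mE'$, then $E'$ is anticanonical and its normal bundle has order $m$. These facts hold also when $p$ divides $m$ (see \cite[Section 2]{CD12}).

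Put $N=(4q)!$. It is divisible by the number of smooth $k$-points of any geometrically integral curve of arithmetic genus one.

\begin{lemma}\label{bijection}
Let $Y'$ and $Y$ be relatively minimal genus one fibrations over $\Pro^1$ with the same Jacobian and with geometrically irreducible fibres. Assume that they have the same multiplicities, and that the multiple fibres have smooth support. Let $\beta\colon Y'\dashrightarrow Y$ be a map over $\Pro^1$ inducing multiplication by $i$ on the Jacobian, where $i$ is prime to $N$. Then there is a bijection $Y'(k)\to Y(k)$ which agrees with $\beta$ on the fibres with smooth support and induces the same map on classes as $\beta$.
\end{lemma}

\begin{proof}
A multiple fibre contains no rational curves, so $\beta$ is regular near it. It restricts to a map of degree $i^2$ between the supports, and this is bijective on $k$-points.

Any other fibre over a $k$-point has a smooth $k$-point. So over the completion both fibrations are isomorphic to the Jacobian, and $\beta$ is multiplication by $i$ followed by a translation. It is regular and bijective on smooth $k$-points. We send the singular point, if there is one, to the singular point. This is compatible with classes for a cusp or a split node. A smooth arc through a non-split node is a point over a ramified quadratic extension, lying on the non-identity component of a fibre of type $I_2$. Since $i$ is odd, its image passes through the node too.
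\end{proof}

\begin{lemma}\label{counting}
Let $P\in E(k)$ have order prime to $30$. If $x\in E(k)$ is equivalent to $O$, then so is $x+P$.
\end{lemma}

\begin{proof}
Let $m>1$ be the order of $P$, and put $Y=Y_P$.

\smallskip
\textit{Step 1: the fibres of $Y$ are irreducible.} Otherwise there is a $(-2)$-curve disjoint from $E$. Its class is $r+nE$, where $r$ is a root in $K_S^\perp\cong E_8$. Then $r|_E$ is a multiple of $P$, so it is fixed by Frobenius. Hence it is killed by $\det(1-w)$, where $w\in W(E_8)$ is the Frobenius action. Since $w$ has no eigenvalue $1$, this determinant has no prime divisors other than $2$, $3$ and $5$ (see \cite{Car72}). So $r|_E$ is trivial. But on a del Pezzo surface $r$ and $r+K_S$ have no cohomology, and hence neither has $r|_E$. This is a contradiction.

\smallskip
\textit{Step 2: a second surface.} Choose $i$ and $i'$ prime to $N$ with $i\equiv2$ and $ii'\equiv1\pmod m$. Let $Y'$ be the relatively minimal model of $\Pic^{i'}$ of the generic fibre of $Y$. We have maps
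$$
\alpha\colon Y\dashrightarrow Y',\quad x\mapsto i'x,\qquad\qquad
\beta\colon Y'\dashrightarrow Y,\quad L\mapsto iL-\tfrac{ii'-1}{m}D.
$$
The map $\alpha$ is separable, so $Y'$ is geometrically rational. By \cite[Theorem 6.6]{LLR04}, the type of a fibre is that of the Jacobian, multiplied by the local order of the torsor. Hence $Y'$ has irreducible fibres and one multiple fibre $mE'$, with $E'$ smooth. Since the Jacobians agree, $\rho(Y')=\rho(Y)=2$. Moreover, $\alpha^*E'=E$ and $\beta^*E=E'$.

The divisor $\alpha_*D$ has degree $1$ on $E'$. Among effective $k$-divisors with this property choose one, $D'$, of least degree with respect to an ample class. It is geometrically irreducible, and $D'^2\geqslant-1$ is odd. If $D'^2\geqslant1$, then $D'-E'$ is effective by Riemann--Roch, contrary to minimality. So $D'$ is a $(-1)$-curve, and $\Pic(Y')=\Z D'\oplus\Z E'$. Contracting $D'$ to a point $P'\in E'$, we get a del Pezzo surface $S'$ of degree $1$. Let $O'\in E'$ be its base point.

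\smallskip
\textit{Step 3: the images of $O'$ and $P'$.} We claim that, with fractions taken modulo $m$,
\begin{equation}\label{points}
\beta(P')=\tfrac52P,\qquad\beta(O')=-\tfrac32P.
\end{equation}
The normal bundle of $E'$ is the pullback of that of $E$. Pushing it forward gives $\beta(P')-\beta(O')=i^2P$ in $E(k)$.

Resolve $\beta$ by blowups away from $E'$. The exceptional curves map to points or onto non-multiple fibres, so the pullback of $D$ has degree divisible by $m$ on each of them. They span a unimodular lattice. Hence
$$
\beta^*D=i^2D'+bE'+mG,
$$
where $b\in\Z$, the divisor $G$ is exceptional, and $D'$ stands for its total transform. Taking self-intersections gives $-i^2\equiv-i^4+2i^2b$, so $2b\equiv3\pmod m$. Restricting to $E'$ and pushing forward gives $i^2P=i^2\beta(P')-i^2bP$. So $\beta(P')=(1+b)P$, and \eqref{points} follows.

\smallskip
\textit{Step 4: counting.} By Lemma \ref{bijection}, both $\alpha$ and $\beta$ are surjective on classes. Hence $\beta$ is bijective on classes and preserves their sizes. Identify $E'(k)$ with $E(k)$ by $\beta$. For $x\in E(k)$ let $s(x)$ and $s'(x)$ be the sizes of its classes in $S(k)$ and $S'(k)$. A blowup adds $q$ points to the class of its centre. If $P\not\sim\frac52P$, we therefore get
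\begin{equation}\label{sizes}
s(P)+q=s'(P),\qquad s(\tfrac52P)=s'(\tfrac52P)+q.
\end{equation}

Apply Lemma \ref{bijection} to multiplication by integers prime to $N$ on the blowups of $S$ at $O$ and of $S'$ at $O'$. It shows that $s(x)$ depends only on the subgroup generated by $x$, and that $s'(x)$ depends only on the subgroup generated by $x+\frac32P$. The points $P$, $\frac52P$ and $4P$ generate the same subgroup. So $s(P)=s(\frac52P)$ and $s'(P)=s'(\frac52P)$, which contradicts \eqref{sizes}. Thus $P\sim\frac52P$.

The relation $\sim$ on $E(k)$ is invariant under the Bertini involutions $x\mapsto-x$ of $S$ and $x\mapsto-3P-x$ of $S'$. Hence it is invariant under translation by $3P$, and so by $P$. Since $\frac32P$ generates $\langle P\rangle$, all multiples of $P$ are equivalent. Finally, $x\sim O$ implies $x+P\sim P\sim O$.
\end{proof}

\begin{proposition}\label{nonisotrivial}
If the pencil $|-K_S|$ has non-constant $j$-invariant, then $S$ is $R$-trivial.
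\end{proposition}

\begin{proof}
By Theorem \ref{elliptic} one has $E(k)_{p'}\subset[O]$. Now apply Lemma \ref{counting} to the points of $p$-power order.
\end{proof}

If the $j$-invariant is constant, then all singular anticanonical curves are cuspidal, and $S$ is given by
\begin{equation}\label{iso}
y^2=x^3+B(s,t),
\end{equation}
where $B$ is a squarefree sextic form. We assume this in the rest of the section, and apply Theorem \ref{elliptic} to a Halphen pencil instead. Let $H_P\subset E(k)$ be the image of $(E/\langle P\rangle)(k)_{p'}$ under the dual isogeny.

\begin{lemma}\label{halphen}
Let $P\in E(k)$ have order $m\in\{2,3,5\}$, and assume that $j(E/\langle P\rangle)\ne0$. Let $z\in E(k)$ be either $P$ or a point whose class has more than one element. Then $z+H_P$ lies in the class of $z$.
\end{lemma}

\begin{proof}
There is a non-constant morphism $\Pro^1\to Y_P$ taking $0$ to $z\in E$. Its image is not contained in a fibre, so the pullback of the fibration along it has a section. Locally at $0$ the base change factors through the extraction of an $m$-th root of a uniformiser. So the pullback has good reduction at $0$, and its fibre is the \'etale cover of $E$ defined by the normal bundle. This cover is the dual isogeny $E/\langle P\rangle\to E$ followed by translation by $z$. By Theorem \ref{elliptic} it suffices to show that the $j$-invariant of $Y_P$ is non-constant.

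Suppose that it is constant. It is non-zero by assumption. Every component of a fibre meets $D$, because $S$ has no $(-2)$-curves. As $m\leqslant5$, there are no fibres of type $I_0^*$ or $III^*$. So the singular fibres have type $III$, and $j=1728$. The Jacobian then has a rational point of order $2$. Translation by it preserves $D$, which is the only $(-1)$-curve defined over $k$. It acts freely on the generic fibre, so $m=2$.

Over $\kk$ we may now write $B=t^6+b_4t^4+\dots+b_0$ so that the fibres of $Y_P$ are the curves $y^2=B-(t^2+\lambda)^3$. The cubic invariant of this quartic in $t$ must vanish for all $\lambda$. Its coefficients of $\lambda^5$ and $\lambda^4$ are $216b_4$ and $162b_2$. For $b_4=b_2=0$ it is equal to
$$
-594\lambda^6+27(24b_0+b_3^2)\lambda^3-27b_1b_3\lambda^2+81b_1^2\lambda-27b_0b_3^2.
$$
So $b_0=b_1=0$, and $B$ is not squarefree. This is a contradiction.
\end{proof}

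The condition on $j$ holds for every point of order $2$, and for every point of order $3$ with $x\ne0$. Indeed, the quotients have $j=2^43^35^3$ and $j=-2^{15}3\cdot5^3$ respectively. Let $v\in\Pro^1(k)$ be the point under $E$.

\begin{lemma}\label{two}
If $q\equiv2\pmod3$, then the surface \eqref{iso} is $R$-trivial.
\end{lemma}

\begin{proof}
The number $|E(k)|=q+1$ is divisible by $6$ and prime to $p$. If $B(v)$ is a non-square, then a point $P\in E(k)$ of order $3$ has $x\neq0$. The dual isogeny has kernel $\mu_3$, so it is bijective on $k$-points. Thus $H_P=E(k)$, and Lemma \ref{halphen} gives $E(k)\subset[O]$.

If $B(v)$ is a square, consider the surface $y^2=x^3-27B$. Since $-27$ is a non-square, its fibre over $v$ lies in the class of its base point. This follows from the previous case if its Picard number is $1$, and from Proposition \ref{other} otherwise. The fibrewise $3$-isogeny from this surface to $S$ shows that $3E(k)\subset[O]$. By Lemma \ref{halphen} with $m=2$, the set $[O]\cap E(k)$ is stable under translation by $2E(k)$. Hence it is all of $E(k)$.
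\end{proof}

\begin{lemma}\label{one}
If $q\equiv1\pmod3$, then the surface \eqref{iso} is $R$-trivial.
\end{lemma}

\begin{proof}
Now $E(k)$ is a $\Z[\omega]$-module, where $\omega$ is a primitive cube root of unity. Suppose that $E[m]\subset E(k)$ for some $m\in\{2,3,5\}$, and take the least such $m$. Choose $P\in E[m]$ such that $P$ and $\omega P$ are independent.

Both points satisfy the condition of Lemma \ref{halphen}. Only $m=5$ needs checking. If $E$ is ordinary, it has no endomorphism of degree $5$, so the quotient has $j\neq0$. If $E$ is supersingular, its Frobenius is $\sqrt q$ times a unit of $\Z[\omega]$ and is congruent to $1$ modulo $5$. So it is $\pm\sqrt q$, and $E[2]\subset E(k)$, contrary to minimality.

The groups $H_P$ and $H_{\omega P}$ are the annihilators of $P$ and $\omega P$ in $E(k)_{p'}$ under the Tate pairing. So they are distinct non-zero subgroups of index $m$. By Lemma \ref{halphen} the class of $P$ contains $E(k)_{p'}$, and $E(k)\subset[O]$ by Lemma \ref{counting}.

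If there is no such $m$, then $|E(k)|$ is prime to $10$ and is not divisible by $9$. By Lemma \ref{counting} we may assume that $B(v)$ is a square, and it remains to prove that $P=(0,\sqrt{B(v)})$ is equivalent to $O$. Let $C$ be the genus $2$ curve $w^2=B(s,t)$, with canonical class $K$. Let $v_+,v_-\in C(k)$ be the points over $v$, and let $l$ be a linear form vanishing at $v$.

\smallskip
\textit{Case 1: $v_--v_+$ is divisible by $3$ in $\Pic^0(C)$.} Then $4K$ is linearly equivalent to $3\Delta+2v_+$ for an effective divisor $\Delta$ of degree $2$. The latter divisor is cut out by $F-Gw$, where $F$ and $G$ are forms of degrees $4$ and $1$. Taking norms gives $F^2-G^2B=ch^3l^2$, with $h$ quadratic and $c\in k^\times$.

The multiplicities at $v_+$ and $v_-$ differ, so $G\ne0$. If $G$ were proportional to $l$, then $F/G-w$ would be regular and would vanish at both $v_+$ and $v_-$, which is impossible. So the formulas
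$$
l/G=cz^3,\qquad x=chz^2,\qquad y=F/G
$$
define a morphism from the $z$-line to $S$. It takes $0$ to $\pm P$, and takes $\infty$ to the anticanonical curve $G=0$. If $G$ does not divide $F$, the image of $\infty$ is $O$. If $G$ divides $F$, then it divides $B$, since otherwise $F/G-w$ would vanish at both points over $G=0$. Then the image of $\infty$ lies on a cuspidal curve. In both cases $P\sim O$.

\smallskip
\textit{Case 2: $v_--v_+$ is not divisible by $3$.} The Tate pairing is non-degenerate \cite{FR94}, so this class pairs non-trivially with a class $\Delta-K$ of order $3$, where $\Delta$ is effective. The divisor $3\Delta$ is cut out by $F+w$ with $F$ cubic, and $F^2-B=ch^3$. The function $\delta=c(F+w)/s^3$ has norm a cube.

The descent map for the isogeny $\sqrt{-3}$ of the generic anticanonical curve is $(x,y)\mapsto y+w$, with values in $k(C)^\times$ modulo cubes. So $\delta$ defines a $\sqrt{-3}$-covering; compare the use of torsors in \cite{CLOP26}. Let $Z$ be its relatively minimal model. Over $\kk$ the class $\delta$ comes from the section $(c^{1/3}h,F)$, so $\overline Z$ is isomorphic to the blowup of $\overline S$ at $O$. In particular, all its $(-1)$-curves are sections. There is no section over $k$, since $\rho(S)=1$ and $\delta$ is not a cube. Hence $Z$ has no birational morphism to a surface of degree $1$, and it is $R$-trivial by Proposition \ref{other}.

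Multiply $\delta$ by a cube to make it a unit at $v_\pm$. Then $\delta(v_+)\delta(v_-)$ is a cube and $\delta(v_-)/\delta(v_+)$ is not, so $\delta(v_+)$ is not a cube. Thus the $k$-points of $Z$ over $v$ map onto a non-trivial coset of $\sqrt{-3}\,E(k)$, and this coset contains $P$ or $-P$. Every fibre of $Z$ over $\Pro^1(k)$ has a $k$-point. So it suffices to find one anticanonical $k$-curve all of whose $k$-points lie in $[O]$.

Suppose that there is none. By what we have proved, all $q+1$ curves are smooth, have order divisible by $3$, and have neither full $2$-torsion nor full $3$-torsion. So each value $b$ of $B$ is a non-zero square, and neither $b$ nor $4b$ is a cube. Then $|C(k)|=2q+2$, and the Weil bound gives $q\in\{7,13\}$. In these fields $4$ is not a cube, so $b$ is determined up to sixth powers. All the curves then have the same order $n$, and $(q+1)n\equiv1\pmod q$. By the Hasse bound $n=q+1$, which is not divisible by $3$. This is a contradiction.
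\end{proof}

We can now put the cases together.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{other} it suffices to consider a del Pezzo surface of degree $1$ with $\rho=1$. If its anticanonical pencil has non-constant $j$-invariant, apply Proposition \ref{nonisotrivial}. Otherwise apply Lemma \ref{two} or Lemma \ref{one}.
\end{proof}

\end{document}
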